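\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\Nil}{\mathrm{Nil}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\core}{\mathrm{core}}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[MacMahon factors of coloured 3D Young diagrams]{MacMahon factors of coloured 3D Young diagrams and the Davison--Ongaro--Szendr\H{o}i conjecture}
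\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colour the boxes of three-dimensional Young diagrams by the characters of a finite abelian group $G\subset SL_3(\C)$. Davison, Ongaro and Szendr\H{o}i conjectured that the resulting generating function, divided by the $|G|$th power of MacMahon's function, has non-negative coefficients. We prove this for every $G$, together with its quantised form. The quotient remains non-negative when further MacMahon factors, coming from the singular lines of $\C^3/G$, are removed.

The method resembles Young's treatment of $G=\Z_2\times\Z_2$. We write the generating function as an operator product, commute the evenly coloured factors out of it, and show that what is left is still positive. In the appendix, the main factor is computed on a crepant resolution of $\C^3/G$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{3D Young diagram}, or plane partition, is a finite set of boxes $\pi\subset\N^3$ which contains, along with any box, all boxes that are coordinatewise smaller. (Here $\N=\{0,1,2,\ldots\}$.) MacMahon showed that $\sum_\pi t^{|\pi|}=M(1,t)$, in the following notation.

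\begin{definition}
Put
\[
M(s,t)=\prod_{n\geq1}(1-st^n)^{-n},\qquad \widetilde M(s,t)=M(s,t)M(s^{-1},t).
\]
\end{definition}

Let $G$ be a finite abelian subgroup of $SL_3(\C)$, which we take to be diagonal. Write its character group $\hG$ additively, and let $c_1,c_2,c_3\in\hG$ be the characters of the three coordinates, with indices read modulo 3. Their sum is zero, and any two of them generate $\hG$.

\begin{definition}
The \emph{colour} of the box $(i,j,k)$ is $ic_1+jc_2+kc_3$. Let $d(\pi)\in\N^{\hG}$ record the number of boxes of each colour in $\pi$. Take one variable $q_g$ for each $g\in\hG$, write $q^d=\prod_g q_g^{d_g}$, and set
\[
Z_G=\sum_\pi q^{d(\pi)}.
\]
Throughout, $\delta=(1,\ldots,1)$ and $t=q^\delta$.
\end{definition}

The analogous series in two dimensions, for $\Z_n\subset SL_2(\C)$, is the $n$th power of Euler's partition function times the generating function of $n$--cores. Davison, Ongaro and Szendr\H{o}i proposed that this factorisation persists in three dimensions, as an orbifold counterpart of the factorisation of Donaldson--Thomas series by their degree zero part.

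\begin{conjecture}[{\cite[Conjecture 3.1]{DOS}}]\label{conj:dos}
For every finite abelian $G\subset SL_3(\C)$, the series $Z_G/M(1,t)^{|G|}$ has non-negative coefficients.
\end{conjecture}

For $\Z_n\subset SL_2(\C)$ and for $\Z_2\times\Z_2$, the conjecture can be read off from Young's product formulae~\cite{Y}. No such formula is known for the remaining groups.

We prove a stronger statement, for which we need one more piece of notation. The quotient $\hG/\langle c_k\rangle$ is cyclic and is generated by $c_{k+1}$. Its order $\ell_k$ is the order of the subgroup of $G$ fixing the $k$th axis pointwise.

\begin{definition}
For $i\in\Z$, let $\beta^k_i\in\N^{\hG}$ be the indicator vector of the coset $ic_{k+1}+\langle c_k\rangle$. For $i\leq j$, put $\beta^k_{[i,j]}=\beta^k_i+\cdots+\beta^k_j$, and let $q^{(k)}_{[i,j]}$ be the monomial with this exponent. Set
\[
R_k=\{\beta^k_{[i,j]} \;|\; \ell_k\nmid j-i+1\},\qquad R=R_1\cup R_2\cup R_3 .
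\]
\end{definition}

\begin{theorem}\label{thm:main}
For every finite abelian $G\subset SL_3(\C)$,
\[
Z_G=M(1,t)^{|G|}\cdot\prod_{k=1}^3\ \prod_{0<i\leq j<\ell_k}\widetilde M\big(q^{(k)}_{[i,j]},t\big)\cdot Z_G^{\core},
\]
where $Z_G^{\core}$ is a power series with non-negative integer coefficients. In particular, Conjecture~\ref{conj:dos} holds.
\end{theorem}

The exponent $|G|$ cannot be raised, since the coefficient of $t$ in $Z_G$ is $|G|$ \cite[Section 3]{DOS}. Young's formulae show that $Z_G^{\core}=1$ for $\Z_n\subset SL_2(\C)$, and that for $\Z_2\times\Z_2$ the explicit factors above make up the whole numerator of his product. For $\Z_3$ acting by scalars, all $\ell_k$ equal 1, and listing small diagrams gives
\begin{align*}
Z_G^{\core}={}&1+q_0+3q_0q_1+3q_0q_1^2+q_0q_1^3+9q_0q_1^2q_2+6q_0q_1^3q_2\\
&+9q_0q_1^2q_2^2+15q_0q_1^3q_2^2+3q_0q_1^2q_2^3+9q_0^2q_1^2q_2^2+\cdots.
\end{align*}

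Section 4 of \cite{DOS} refines $Z_G$ by the vanishing cycle cohomology of the Hilbert schemes of the orbifold $[\C^3/G]$, and proposes a quantised version of the conjecture. We write $Z_G(v)$ for the refined series. Our normalisation is fixed in Definition~\ref{def:quantum}, and satisfies $Z_G(1)=Z_G$. Recall that if $h\in G$ has eigenvalues $\exp(2\pi\sqrt{-1}\,a_k)$ with $0\leq a_k<1$, then $\age(h)=a_1+a_2+a_3$. We prove the quantised statement in the following form.

\begin{theorem}\label{thm:quantum}
For $e\in\N^{\hG}$ and $r\in\Z$, let
\[
m_r(e)=\prod_{j=0}^{e_0-1}\big(1-v^{\,r+e_0-2j}q^e\big)^{-1}.
\]
For every finite abelian $G\subset SL_3(\C)$,
\[
Z_G(v)=\prod_{h\in G}\prod_{n\geq1}m_{2-2\age(h)}(n\delta)\cdot\prod_{\alpha\in R}m_0(\alpha)\cdot Z_G^{\core}(v),
\]
where every coefficient of $Z_G^{\core}(v)$ lies in $\N[v,v^{-1}]$.
\end{theorem}

The first product is the refined MacMahon function which Behrend, Bryan and Szendr\H{o}i~\cite{BBS} attach to a crepant resolution of $\C^3/G$.

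Our strategy resembles Young's proof for $\Z_2\times\Z_2$ \cite[Section 7]{Y}. His vertex operator product cannot be evaluated by the usual commutation rules. However, it contains operators $E_\pm$ built from evenly coloured border strips, and these pass through the colour weights. Commuting them out costs one factor $\widetilde M$, and the remaining product still counts something, namely pyramid partitions. Our proof has similar steps, with wall-crossing operators in place of vertex operators. The evenly coloured operators turn out to be central, so they can be removed from anywhere in the product. For general $G$ we have no model to take the place of pyramid partitions. Instead, we slice along two different axes to show that each remaining factor has a special positive form, and we deduce positivity of the whole product from this.

Several ingredients are due to others. The closest earlier work is \cite{DOS}, which suggests Hodge theory and wall-crossing as a line of attack, and proves a positivity result for the quantised series under a geometric assumption. Transferring purity through the wall-crossing and integrality isomorphisms is a method of Davison~\cite{D2}. The double dimensional reduction in Section~\ref{sec:axis} is used in \cite{MMNS,MP}. The contribution of the singular lines is computed in \cite{De}, and the formula of Proposition~\ref{prop:balanced} is stated in \cite{MP} as a consequence of \cite{BBS}; we include proofs of both. The wall-crossing framework is that of \cite{KS1,Br}, and central walls are deleted in \cite{AB}. Lemma~\ref{lem:positive} is a form of the broken line argument of \cite{GHKK,DMa}. For $\Z_3$ acting by scalars, the computation of attractor invariants in \cite{BDLP}, combined with \cite{AB,GHKK}, offers another route to Conjecture~\ref{conj:dos}. Our proof does not use attractor invariants.

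\section{Review: vanishing cycles and the quantum torus}

This section fixes notation and states the three general theorems that we use.

A \emph{representation} is a finite-dimensional $\hG$--graded vector space $V=\bigoplus_g V_g$ with operators $X_1,X_2,X_3$ of degrees $c_1,c_2,c_3$. The $3|G|$ components $V_g\to V_{g+c_k}$ are the \emph{arrows} of the McKay quiver. Representations of dimension vector $d$ form a smooth stack $\fM_d$ of dimension $-\chi(d,d)$, where
\[
\chi(d,e)=\sum_g d_ge_g-\sum_{k}\sum_g d_ge_{g+c_k}.
\]
Let $f=\Tr(X_3[X_1,X_2])$. This function is unchanged by cyclic permutations of the indices. Its critical points are the representations whose three operators commute, and we call these \emph{modules}. They are the $G$--equivariant sheaves of finite length on $\C^3$.

Put $\langle d,e\rangle=\chi(d,e)-\chi(e,d)$, so that
\begin{equation}\label{eqn:skew}
\langle d,e\rangle=\sum_g e_g\sum_k(d_{g+c_k}-d_{g-c_k}).
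\end{equation}
We also adjoin a vertex $\infty$ with a single arrow to the vertex $0$. Writing $\infty$ for the new basis vector too, we have $\chi(\infty,\infty)=1$, $\chi(\infty,d)=-d_0$ and $\chi(d,\infty)=0$. Thus $\langle d,\infty\rangle=d_0$.

Let $\varphi_f$ be the vanishing cycle complex of $f$, normalised so that the zero function gives the constant sheaf. It is supported on the modules, and its cohomology carries a monodromic mixed Hodge structure \cite{KS2,DM2}. Let $\LL=H_c(\C,\Q)$, and let $\LL^{1/2}$ be its usual square root, of degree 1 and weight 1. The \emph{weight series} of a cohomologically graded Hodge structure $H$ is
\[
[H]=\sum_{i,r}(-1)^{i+r}\dim\big(\operatorname{Gr}^W_rH^i\big)\,v^r .
\]
Hence $[\LL^{1/2}]=v$, and for finite-dimensional $H$ the value at $v=-1$ is the Euler characteristic. We call $H$ \emph{pure} if each $H^i$ has weight $i$. In that case $[H]=\sum_i\dim(H^i)v^i$.

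\begin{definition}\label{def:quantum}
Let $\mathcal N_d$ be the moduli space of representations of dimension $d$ with a generating vector in $V_0$. It is smooth of dimension $d_0-\chi(d,d)$, and the critical locus of $f$ on it is the Hilbert scheme of $[\C^3/G]$ in class $d$. Set
\[
Z_G(v)=\sum_d z_d(v)\,q^d,\qquad z_d(v)=v^{\chi(d,d)-d_0}\,[H_c(\mathcal N_d,\varphi_f)].
\]
\end{definition}

The number $z_d(-1)$ is the Euler characteristic of the Hilbert scheme weighted by Behrend's function. Torus localisation \cite{MR}, \cite[Appendix A]{Y} gives
\begin{equation}\label{eqn:signs}
z_d(-1)=(-1)^{\chi(d,d)-d_0}\,\#\{\pi \;|\; d(\pi)=d\}.
\end{equation}

The \emph{quantum torus} $\mathcal T$ is the ring of formal series in symbols $x^d$, $d\in\N^{\hG}$, with coefficients in $\Z(\!(v^{-1})\!)$ and product
\[
x^dx^e=v^{\langle d,e\rangle}x^{d+e}.
\]
We use the same rule for exponents involving $\infty$. For a locally closed substack $\cS=\bigsqcup_d\cS_d$ of $\bigsqcup_d\fM_d$, put
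\[
H(\cS_d)=H_c(\cS_d,\varphi_f|_{\cS_d})\otimes\LL^{\chi(d,d)/2},\qquad A(\cS)=\sum_d[H(\cS_d)]\,x^d .
\]
These depend only on which modules belong to $\cS$, and $A(\cS)$ extends additively to constructible classes of modules. We write $A$ for the series of all modules.

\begin{theorem}[Multiplicativity \cite{KS1,KS2,DM1}]\label{thm:mult}
Let $\cS,\cS',\cS''$ be constructible classes of modules. Suppose that a module lies in $\cS''$ if and only if it has a submodule in $\cS$ with quotient in $\cS'$, and that this submodule is then unique. Then $A(\cS'')=A(\cS)A(\cS')$. The same holds for the quiver with the extra vertex $\infty$.
\end{theorem}

Let $\theta$ be a real linear form on $\Z^{\hG}$. A module $V$ is \emph{$\theta$--semistable} if $\theta(V)=0$ and $\theta(V')\geq0$ for all submodules $V'$. We write $\cS^\theta$ for the $\theta$--semistable members of $\cS$. For a primitive vector $e\in\N^{\hG}$, we say that $\theta$ is \emph{generic on the wall $e^\perp$} if its kernel in $\Z^{\hG}$ is exactly $\Z e$.

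By induction on degree, every $B\in\mathcal T$ with constant term 1 factors uniquely as
\begin{equation}\label{eqn:factor}
B=B_-^\theta\,B_0^\theta\,B_+^\theta ,
\end{equation}
where the three factors have constant term 1 and otherwise involve only $x^d$ with $\theta(d)<0$, $\theta(d)=0$ and $\theta(d)>0$ respectively.

\begin{corollary}\label{cor:products}
If $\cS$ is closed under submodules, quotients and extensions, then $A(\cS)_0^\theta=A(\cS^\theta)$. Moreover,
\begin{equation}\label{eqn:operator}
\sum_d z_d(v)\,x^{\infty+d}=A\,x^\infty A^{-1}.
\end{equation}
\end{corollary}

\begin{proof}
For the first claim, apply Theorem~\ref{thm:mult} to the Harder--Narasimhan filtration, grouping its factors by the sign of $\theta$.

For the second, consider modules of dimension one at $\infty$. Each has a unique submodule generated at $\infty$, and the quotient is an ordinary module. Each also has a unique ordinary submodule whose quotient is the simple module at $\infty$. Apply Theorem~\ref{thm:mult} in both ways and cancel the common factor $v/(v^2-1)$, which comes from scalar automorphisms. This gives $\big(\sum_d z_dx^{\infty+d}\big)A=Ax^\infty$.
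\end{proof}

In terms of arrows, $f$ is a signed sum of $2|G|$ traces of triangles, and each arrow lies in two triangles. A \emph{cut} is a set $P$ of arrows which meets every triangle exactly once. Thus $|P|=|G|$.

\begin{theorem}[Dimensional reduction {\cite[Appendix A]{D1}}]\label{thm:dimred}
Let $P$ be a cut, and let $\cS_d\subset\fM_d$ be a locally closed substack defined by conditions on the arrows outside $P$. Let $\cS_{d,P}$ be the stack of modules in $\cS_d$ on which the arrows of $P$ vanish, and let $N$ be the number of matrix entries in the arrows of $P$. Then
\[
H(\cS_d)\cong H_c(\cS_{d,P},\Q)\otimes\LL^{N+\chi(d,d)/2}.
\]
\end{theorem}

Let $\Nil_k$ and $\Inv_k$ be the classes on which $X_k$ is nilpotent and invertible, respectively. Both are closed under submodules, quotients and extensions. The next statement is a special case of the cohomological wall-crossing and integrality theorems of Davison and Meinhardt \cite[Theorems A and B]{DM2}, in the form with compact supports and a Serre subcategory which is used in \cite{D2}.

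\begin{theorem}\label{thm:dm}
Let $\theta$ be generic on the wall $e^\perp$.
\begin{enumerate}
\item For each $n$, the Hodge structure $H(\Nil^\theta_{k,ne})$ is a direct summand of $H(\Nil_{k,ne})$.
\item There are finite-dimensional graded Hodge structures $\mathrm{BPS}_n$ and an isomorphism, respecting the grading by $n$,
\[
\bigoplus_{n\geq0}H(\Nil^\theta_{k,ne})\cong\operatorname{Sym}\Big(\bigoplus_{n\geq1}\bigoplus_{j\geq0}\mathrm{BPS}_n\otimes\LL^{-1/2-j}\Big).
\]
Here $\operatorname{Sym}$ obeys the sign rule for cohomological degree.
\end{enumerate}
\end{theorem}

In any fixed dimension, semistability involves only finitely many inequalities, so irrational values of $\theta$ cause no difficulty.

\section{The operators $T_r(x^d)$ and $E$}

We now introduce the building blocks of our operator product. They act on monomials by conjugation.

\begin{definition}
For $r\in\Z$ and $d\neq0$, the \emph{tower} $T_r(x^d)$ is
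\[
\prod_{j\geq0}(1+v^{r-2j}x^d)\quad(r\text{ odd}),\qquad
\prod_{j\geq0}(1-v^{r-2j}x^d)^{-1}\quad(r\text{ even}).
\]
A \emph{tower product in direction $e$} is a product of towers $T_r(x^{ne})$, $n\geq1$, with finitely many factors for each $n$. Repeated factors and the empty product are allowed, but inverses are not.
\end{definition}

\begin{lemma}\label{lem:conjugate}
Let $F$ be a tower product in direction $e$. Suppose that $\langle e,\gamma\rangle\neq0$, and let $\epsilon=\pm1$ be its sign. Then
\[
F^{\epsilon}x^\gamma F^{-\epsilon}=x^\gamma+\sum_{n\geq1}p_n\,x^{\gamma+ne}\qquad\text{with }p_n\in\N[v,v^{-1}].
\]
\end{lemma}

\begin{proof}
Put $s=\langle e,\gamma\rangle$. Since $x^{ne}x^\gamma=v^{2ns}x^\gamma x^{ne}$, we have
\begin{equation}\label{eqn:commute}
T_r(x^{ne})^{\epsilon}\,x^\gamma\,T_r(x^{ne})^{-\epsilon}=x^\gamma\left(\frac{T_{r+2ns}(x^{ne})}{T_r(x^{ne})}\right)^{\epsilon}.
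\end{equation}
By the choice of $\epsilon$, the tower with the larger index ends up in the numerator. After cancellation there remain $n|s|$ factors of the form $1+v^jx^{ne}$ or $(1-v^jx^{ne})^{-1}$. Now multiply over the towers in $F$.
\end{proof}

Call $d$ \emph{balanced along the $k$th axis} if $d_{g+c_k}=d_g$ for all $g$. Such vectors take the place of Young's border strips of even length.

\begin{lemma}\label{lem:central}
If $d$ is balanced along some axis, then $x^d$ is central in $\mathcal T$. If $d$ is balanced along two axes, then it is a multiple of $\delta$.
\end{lemma}

\begin{proof}
Suppose $d$ is balanced along the first axis. Then $d_{g+c_1}=d_{g-c_1}$. Since $c_1+c_2+c_3=0$, also $d_{g+c_2}=d_{g-c_3}$ and $d_{g+c_3}=d_{g-c_2}$. So the inner sum in (\ref{eqn:skew}) vanishes. The second claim holds because any two of the $c_k$ generate $\hG$.
\end{proof}

Each $\alpha\in R_k$ is balanced along the $k$th axis. Its entries take exactly two values, which are consecutive, so $\alpha$ is primitive and $\alpha\neq\delta$. It follows that $R_1,R_2,R_3$ are disjoint.

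\begin{definition}
Let $E\in\mathcal T$ be the central element
\[
E=\prod_{h\in G}\prod_{n\geq1}T_{2-2\age(h)}(x^{n\delta})\cdot\prod_{\alpha\in R}T_0(x^\alpha).
\]
\end{definition}

Note that $E$ does not commute with $x^\infty$. This is how the MacMahon factors will arise.

\section{Counting along one axis}\label{sec:axis}

The operator $X_k^{|G|}$ is an endomorphism of every module. By Fitting's lemma, a module is therefore canonically the direct sum of one in $\Nil_k$ and one in $\Inv_k$. If the module is $\theta$--semistable, then so are both summands. Theorem~\ref{thm:mult} gives
\begin{equation}\label{eqn:fitting}
A=A(\Nil_k)A(\Inv_k),\qquad A_0^\theta=A(\Nil_k^\theta)A(\Inv_k^\theta).
\end{equation}
We examine the two classes in turn. By cyclic symmetry, it is enough to write the proofs for $k=1$.

\begin{lemma}\label{lem:nil}
$H(\Nil_{k,d})$ is pure, and lies in degrees congruent to $\chi(d,d)$ modulo $2$.
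\end{lemma}

\begin{proof}
The arrows of $X_3$ form a cut. By Theorem~\ref{thm:dimred}, we must show that the stack of commuting pairs $(X_1,X_2)$, with $X_1$ nilpotent, has pure compactly supported cohomology in even degrees.

A graded Jordan basis slices $V$ into rods parallel to the first axis. The isomorphism type of $(V,X_1)$ is given by the lengths and starting colours of the rods, so there are finitely many types. Stratify the stack by type. For fixed $X_1$, the operators $X_2$ commuting with it form a vector space $L$. The stratum is thus $[L/K]$, where $K=\operatorname{Aut}(V,X_1)$. Being the unit group of a finite-dimensional algebra, $K$ is an extension of a product of general linear groups by a unipotent group. Hence $H_c([L/K],\Q)$ is a sum of integer powers of $\LL$.

Now attach the strata in order of the dimension of the orbit of $X_1$. All connecting maps in the long exact sequences vanish by parity. So the total cohomology is even and pure.
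\end{proof}

\begin{corollary}\label{cor:nil}
If $\theta$ is generic on $e^\perp$, then $A(\Nil_k^\theta)$ is a tower product in direction $e$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:nil} and Theorem~\ref{thm:dm}(1), the left side of Theorem~\ref{thm:dm}(2) is pure. A twist of $\mathrm{BPS}_n$ is a direct summand of it, so $\mathrm{BPS}_n$ is pure as well. The weight series is therefore the graded dimension of a free supercommutative algebra. Each basis vector of $\mathrm{BPS}_n$ in degree $r$ contributes the factor $T_{r-1}(x^{ne})$.
\end{proof}

\begin{lemma}\label{lem:inv}
\[
A(\Inv_k)=\prod_{\alpha\in R_k}\frac1{1-x^\alpha}\cdot\prod_{n\geq1}\frac{1}{(1-x^{n\delta})^{\ell_k-1}(1-v^2x^{n\delta})}.
\]
\end{lemma}

\begin{proof}
If $X_1$ is invertible, then $d$ is balanced along the first axis. It follows that $\chi(d,d)=-2N$, where $N=\sum_g d_gd_{g+c_3}$ is the number of entries of $X_3$. So Theorem~\ref{thm:dimred} identifies $H(\Inv_{1,d})$, with no twist, with the compactly supported cohomology of the stack of commuting pairs $(X_1,X_2)$ with $X_1$ invertible.

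Write $\ell=\ell_1$, and choose $s$ with $\ell c_2=sc_1$. The spaces $V_0,V_{c_2},\ldots,V_{(\ell-1)c_2}$ form a representation of the oriented $\ell$--cycle, whose last map is $X_1^{-s}X_2$ and whose other maps are $X_2$. The operator $X_1^{|G|/\ell}$ is an automorphism of this representation. Since $X_1$ identifies the spaces within each coset of $\langle c_1\rangle$, this construction is an equivalence onto the stack of representations of the $\ell$--cycle equipped with an automorphism.

Over a field with $p$ elements, the weighted number of points of that stack is the number of isomorphism classes of representations of the cycle. Such a representation is uniquely a sum of nilpotent strings and a part on which all maps are invertible. There is one string for each $\alpha\in R_1$, and there are $\ell$ strings for each $n\delta$. The invertible parts correspond to conjugacy classes in the groups $GL_n(\mathbb F_p)$, whose generating function is $\prod_n(1-x^{n\delta})/(1-px^{n\delta})$.

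Our stack is the quotient of a variety by a product of general linear groups, and we have shown that this variety has a polynomial point count. By Katz's theorem~\cite{K}, the weight series is obtained by putting $p=v^2$.
\end{proof}

\begin{corollary}\label{cor:classical}
$Z_G(1)=Z_G$.
\end{corollary}

\begin{proof}
Call a series \emph{even} if the coefficient of each $x^\gamma$ lies in $v^{\chi(\gamma,\gamma)}\Z(\!(v^{-2})\!)$. Even series form a ring, because
\[
\chi(\gamma+\gamma',\gamma+\gamma')\equiv\chi(\gamma,\gamma)+\chi(\gamma',\gamma')+\langle\gamma,\gamma'\rangle \pmod 2 .
\]
The series $A$ is even, by (\ref{eqn:fitting}) and Lemmas~\ref{lem:nil} and~\ref{lem:inv}. So are $A^{-1}$ and $vx^\infty$. By (\ref{eqn:operator}), every exponent of $v$ in $z_d(v)$ is congruent to $\chi(d,d)-d_0$ modulo 2. Now use (\ref{eqn:signs}).
\end{proof}

\section{The factors on a wall}

We next show that $E$ can be divided out of $A$ wall by wall, leaving tower products. The wall $\delta^\perp$ is special, and its factor is computed in the appendix.

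\begin{proposition}\label{prop:balanced}
If $\theta$ is generic on $\delta^\perp$, then
\[
A_0^\theta=\prod_{h\in G}\prod_{n\geq1}T_{2-2\age(h)}(x^{n\delta}).
\]
\end{proposition}

On every other wall, a suitable choice of slicing axis reduces us to the nilpotent case.

\begin{lemma}\label{lem:unbalanced}
If $e\neq\delta$ is primitive and $\theta$ is generic on $e^\perp$, then $A_0^\theta$ is a tower product in direction $e$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:central}, there is $k\in\{1,2\}$ such that $e$ is not balanced along the $k$th axis. The dimension vector of a module in $\Inv_k^\theta$ is balanced along that axis and is a multiple of $e$, so it is zero. Thus $A_0^\theta=A(\Nil_k^\theta)$ by (\ref{eqn:fitting}), and Corollary~\ref{cor:nil} applies.
\end{proof}

For the walls indexed by $R$, we learn more by slicing in two directions and comparing the answers.

\begin{lemma}\label{lem:root}
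If $\alpha\in R$ and $\theta$ is generic on $\alpha^\perp$, then $T_0(x^\alpha)$ is one of the towers in $A_0^\theta$.
\end{lemma}

\begin{proof}
Let $\alpha\in R_k$. Corollary~\ref{cor:products} and Lemma~\ref{lem:inv} give
\[
A(\Inv_k^\theta)=\frac1{1-x^\alpha}=\frac{T_0(x^\alpha)}{T_{-2}(x^\alpha)} .
\]
By (\ref{eqn:fitting}),
\[
A_0^\theta\cdot T_{-2}(x^\alpha)=A(\Nil_k^\theta)\cdot T_0(x^\alpha).
\]
Both $A_0^\theta$ and $A(\Nil_k^\theta)$ are tower products, by Lemma~\ref{lem:unbalanced} and Corollary~\ref{cor:nil}. In a tower product in direction $\alpha$, the coefficient of $x^\alpha$ is $\sum_r n_rv^r/(1-v^{-2})$, where $n_r$ is the multiplicity of $T_r(x^\alpha)$. These multiplicities therefore agree on the two sides. The tower $T_0(x^\alpha)$ occurs on the right, so it occurs in $A_0^\theta$.
\end{proof}

\begin{corollary}\label{cor:walls}
Let $B=E^{-1}A$. For every primitive $e$ and every $\theta$ generic on $e^\perp$, the series $B_0^\theta$ is a tower product in direction $e$.
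\end{corollary}

\begin{proof}
Each tower in $E$ is central. Uniqueness in (\ref{eqn:factor}) then gives $B_0^\theta=(E_0^\theta)^{-1}A_0^\theta$, where $E_0^\theta$ collects the towers of $E$ in direction $e$. If $e=\delta$, this equals 1 by Proposition~\ref{prop:balanced}. If $e\in R$, we are deleting the tower supplied by Lemma~\ref{lem:root}. In all other cases $E_0^\theta=1$, and Lemma~\ref{lem:unbalanced} applies.
\end{proof}

\section{Removing the MacMahon factors}

To prove Theorem~\ref{thm:quantum} we shall commute $E$ to the outside of the product (\ref{eqn:operator}). The following lemma says that what stays inside is positive.

\begin{lemma}\label{lem:positive}
Let $B\in\mathcal T$ have constant term $1$. Suppose that $B_0^\theta$ is a tower product in direction $e$ whenever $\theta$ is generic on a wall $e^\perp$. Then every coefficient of $Bx^\infty B^{-1}$ lies in $\N[v,v^{-1}]$.
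\end{lemma}

It does not suffice to expand $B$ as one long product of towers, because Lemma~\ref{lem:conjugate} requires the pairing to have the correct sign. We use instead a different expansion for each coefficient.

\begin{proof}
Write
\[
B_+^\theta\,x^\infty\,(B_+^\theta)^{-1}=\sum_d b_d(\theta)\,x^{\infty+d}.
\]
Call $\theta$ \emph{general} if it vanishes on no nonzero vector of $\Z^{\hG}$. If $\theta$ is general and has positive coordinates, then $B_+^\theta=B$. So it is enough to show that $b_d(\theta)\in\N[v,v^{-1}]$ for all general $\theta$. We use induction on $|d|=\sum_g d_g$, starting from $b_0=1$.

Fix $d\neq0$, and discard all terms of degree greater than $|d|$. Only the finitely many hyperplanes $e^\perp$ with $e\in\N^{\hG}$ and $|e|\leq|d|$ now matter. The series $B_+^\theta$ is constant on each chamber of their complement, and each chamber contains general points. Given a general $\theta$, define
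\[
\lambda(e)=\langle e,\infty+d\rangle=e_0+\langle e,d\rangle,\qquad \theta_s=\theta-s\lambda\quad(s\geq0).
\]
We follow $b_d(\theta_s)$ as $s$ decreases from a large value to 0.

First, $b_d(\theta_s)=0$ for large $s$. Indeed, for such $s$, the inequality $\theta_s(e)>0$ forces $\lambda(e)\leq0$. If $b_d(\theta_s)\neq0$, then $d$ is a sum of vectors $e$ satisfying this inequality, so $d_0=\lambda(d)\leq0$. But when $d_0=0$, only monomials $x^e$ with $e_0=0$ can contribute to $b_d$. These commute with $x^\infty$, so $b_d(\theta_s)=0$ after all.

Next, suppose that $\theta_s$ lies on one of our hyperplanes $e^\perp$, with $e$ primitive. Then $\lambda(e)\neq0$, because $\theta(e)\neq0$. Moreover $\theta_s$ is generic on $e^\perp$. Otherwise its kernel would have rank at least two, and would contain a nonzero vector killed by the integral form $\lambda$, and hence by $\theta$. So $F=B_0^{\theta_s}$ is a tower product in direction $e$.

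By uniqueness in (\ref{eqn:factor}), the factor $B_+$ equals $B_+^{\theta_s}$ in the adjacent chamber where $e$ is negative, and $FB_+^{\theta_s}$ in the one where $e$ is positive. Let $\theta'$ and $\theta''$ be the points of the ray at parameters slightly above and slightly below $s$, respectively. The sign $\epsilon$ of $\lambda(e)$ is also the sign of $\theta''(e)$. Therefore
\[
B_+^{\theta''}=F^{\epsilon}B_+^{\theta'}.
\]
Under conjugation by $F^\epsilon$, only the monomials $x^{\infty+d-ne}$ with $n\geq0$ contribute to $x^{\infty+d}$. For each of them, $\langle e,\infty+d-ne\rangle=\lambda(e)$ has sign $\epsilon$. Lemma~\ref{lem:conjugate} now gives
\[
b_d(\theta'')=b_d(\theta')+\sum_{n\geq1}p_n\,b_{d-ne}(\theta'),\qquad p_n\in\N[v,v^{-1}].
\]
The sum is finite, and lies in $\N[v,v^{-1}]$ by induction. Thus $b_d$ starts at zero and gains a non-negative Laurent polynomial at each of finitely many crossings. Hence $b_d(\theta)\in\N[v,v^{-1}]$.
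\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:quantum} and~\ref{thm:main}]
Let $B=E^{-1}A$, and define
\[
Bx^\infty B^{-1}=\sum_d b_d\,x^{\infty+d},\qquad Z_G^{\core}(v)=\sum_d b_d\,q^d .
\]
By Corollary~\ref{cor:walls} and Lemma~\ref{lem:positive}, each $b_d$ lies in $\N[v,v^{-1}]$. Equation (\ref{eqn:operator}) becomes
\[
\sum_d z_d(v)\,x^{\infty+d}=E\Big(\sum_d b_d\,x^{\infty+d}\Big)E^{-1}.
\]
Let $T_r(x^e)$ be one of the towers in $E$. Then $r$ is even, and $\langle e,\infty+d\rangle=e_0$ for every $d$, by Lemma~\ref{lem:central}. As in (\ref{eqn:commute}), conjugation by this tower multiplies $x^{\infty+d}$ on the right by
\[
\prod_{j=0}^{e_0-1}\big(1-v^{\,r+2e_0-2j}x^e\big)^{-1}.
\]
Identify $x^{\infty+d}$ with $q^d$. Since $x^{\infty+d}x^e=v^{-e_0}x^{\infty+d+e}$, right multiplication by $x^e$ becomes multiplication by $v^{-e_0}q^e$. So the tower multiplies the whole series by $m_r(e)$. Taking the product over the towers of $E$ proves Theorem~\ref{thm:quantum}.

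Finally, put $v=1$ and use Corollary~\ref{cor:classical}. The factor $m_r(e)$ becomes $(1-q^e)^{-e_0}$. The vectors $n\delta$ therefore contribute $M(1,t)^{|G|}$. The set $R_k$ consists of the vectors $n\delta+\beta^k_{[i,j]}$ with $n\geq0$ and $n\delta-\beta^k_{[i,j]}$ with $n\geq1$, where $0<i\leq j<\ell_k$. Each has entry $n$ at the colour 0. They contribute the factors $\widetilde M(q^{(k)}_{[i,j]},t)$, which are power series with non-negative coefficients. This proves Theorem~\ref{thm:main}.
\end{proof}

\section{Future work}

The name $Z_G^{\core}$ is only an analogy, since we have not found a set of 3D Young diagrams which this series counts. Unwinding Lemma~\ref{lem:positive} expresses each coefficient as a positive sum over piecewise linear paths, but the weights are dimensions of cohomology groups. It would be good to have a direct combinatorial model, in the spirit of pyramid partitions. The group $\Z_3$ acting by scalars is the first case to try.

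Lemma~\ref{lem:positive} uses nothing about $G$. One may therefore ask for the same factorisation for other brane tilings, and for non-abelian subgroups of $SL_3(\C)$. The main missing step is a substitute for Lemma~\ref{lem:nil}, whose proof depends on slicing a module into rods.

\appendix

\section{Balanced modules and the crepant resolution}

Here we prove Proposition~\ref{prop:balanced}. Let $\theta$ be generic on $\delta^\perp$, and let $Y$ be the fine moduli space of $\theta$--stable modules of dimension $\delta$. Write $\mathcal R=\bigoplus_g\mathcal R_g$ for the universal module, and $N_y$ for its fibre at $y\in Y$. By \cite{BKR} and \cite[Section 2]{CI}, $Y$ is a projective crepant resolution of $\C^3/G$, and
\[
\Phi=R\Gamma(Y,\mathcal R\otimes-):D^b(Y)\longrightarrow D^b_G(\C^3)
\]
is an equivalence with $\Phi(\mathcal O_y)=N_y$. Since $G$ is abelian, $Y$ is toric. The McKay correspondence \cite{IR} gives
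\begin{equation}\label{eqn:mckay}
[H_c(Y,\Q)]=\sum_{h\in G}v^{2(3-\age(h))}.
\end{equation}

\subsection{Semistable modules}

The next lemma is a standard consequence of the argument of \cite{BKR}.

\begin{lemma}\label{lem:points}
The functor $\Phi$ identifies sheaves of finite length on $Y$ with $\theta$--semistable modules.
\end{lemma}

\begin{proof}
Both categories are built from their simple objects by extensions. So it suffices to show that every $\theta$--stable module $V$ is some $N_y$.

Suppose not. Then $\Hom(V,N_y)=\Hom(N_y,V)=0$ for all $y$. By Serre duality, $\Ext^i(V,N_y)=0$ unless $i\in\{1,2\}$. Hence $\mathcal F=\Phi^{-1}(V)$ is locally a two-term complex of vector bundles. It is nonzero and is supported in one fibre of $Y\to\C^3/G$. So its differential is injective, and $\mathcal F$ is a shift of a sheaf supported on the compact surface where the determinant vanishes. Its Hilbert polynomial thus has degree two.

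On the other hand, the bundles $\mathcal R_g$ generate $K_0(Y)$, so this polynomial depends only on the dimension vector of $V$. That vector is $n\delta$, the same as for $n$ points. The polynomial is therefore constant, a contradiction.
\end{proof}

\subsection{A torus chart}

Let $p\in Y$ be a torus-fixed point, and let $U\cong\C^3$ be its chart, with coordinates $w_1,w_2,w_3$. Trivialise the line bundles $\mathcal R_g$ equivariantly over $U$. Each arrow is then a nonzero scalar times a monomial in the $w_i$. Let $I$ be the set of arrows whose monomial is constant. These are the arrows which are nonzero on $N_p$. They connect all the vertices, since $N_p$ is stable. Fix a spanning tree in $I$, and rescale so that its arrows equal 1.

\begin{lemma}\label{lem:chart}
\leavevmode
\begin{enumerate}
\item The modules of dimension $n\delta$ on which all arrows of $I$ are invertible are exactly the images under $\Phi$ of sheaves of length $n$ on $U$.
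\item For each $i$, some arrow $a_i$ has monomial $w_i$.
\item The arrows whose monomials are divisible by $w_3$ form a cut $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ be a module of dimension $n\delta$ with the arrows of $I$ invertible, and let $V'$ be a submodule. The dimensions of $V'$ weakly increase along the arrows of $I$. So for each $s\geq1$, the set $\{g \;|\; \dim V'_g\geq s\}$ supports a submodule of $N_p$. Summing over $s$ gives $\theta(V')\geq0$. Hence $V$ is $\theta$--semistable.

Take $n=1$. These modules form a torus-invariant open subset $U'\subset Y$ containing $p$. Setting the tree arrows equal to 1 shows that $U'$ is affine, with coordinate ring generated by the arrows and the inverses of the arrows in $I$. An invariant affine open set containing $p$ must equal $U$. Thus the monomials of the arrows generate $\C[w_1,w_2,w_3]$, which proves (2).

For general $n$, an arrow is invertible on a semistable module exactly when it is nonzero on each stable factor $N_y$. So (1) follows from Lemma~\ref{lem:points} and the equality $U'=U$.

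Finally, the product of the arrows around any triangle is the product of the three coordinates of $\C^3$. Since $Y$ is crepant, this is $w_1w_2w_3$ up to a scalar. This proves (3).
\end{proof}

For $m\in\{1,2,3\}$, let $C\subset U$ be the $m$--dimensional subspace on which $w_i=0$ for all $i\leq3-m$. Let $\cS_C$ be the class of modules corresponding to sheaves of finite length supported on $C$.

\begin{lemma}\label{lem:cell}
$A(\cS_C)=\prod_{n\geq1}T_{2m-4}(x^{n\delta})$.
\end{lemma}

\begin{proof}
A sheaf of length $n$ on $U$ is given by three commuting $n\times n$ matrices, and $\Phi$ substitutes these into the monomials of the arrows. So $\cS_C$ is cut out by two conditions: the arrows of $I$ are invertible, and $a_i$ is nilpotent for $i\leq3-m$. (We use the tree to regard $a_i$ as an endomorphism.) Neither condition involves an arrow of $P$, so Theorem~\ref{thm:dimred} applies. The twist is trivial, because $N=|G|n^2$ and $\chi(n\delta,n\delta)=-2|G|n^2$.

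The arrows of $P$ vanish exactly when $w_3$ acts by zero. Hence the coefficient of $x^{n\delta}$ in $A(\cS_C)$ is the weight series of the stack of commuting pairs of $n\times n$ matrices, of which the first $3-m$ are nilpotent. By the Feit--Fine formula and its nilpotent variants \cite{FF,BM}, the generating function of these series is
\[
\prod_{n\geq1}\prod_{j\geq0}\big(1-v^{2(m-2-j)}x^{n\delta}\big)^{-1}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:balanced}}

Choose a generic one-parameter subgroup of the torus which contracts $\C^3$ to the origin. Since $Y$ is projective over $\C^3/G$, every point of $Y$ flows to a fixed point. The points flowing to $p$ form a coordinate subspace $C_p$ of the chart at $p$. Its dimension $m(p)$ is at least 1, because the flow contracts the function $w_1w_2w_3$.

A sheaf of finite length on $Y$ is canonically the direct sum of its parts supported on the cells $C_p$. Theorem~\ref{thm:mult} and Lemmas~\ref{lem:points} and~\ref{lem:cell} give
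\[
A_0^\theta=\prod_p\prod_{n\geq1}T_{2m(p)-4}(x^{n\delta}).
\]
The cell decomposition also shows that $[H_c(Y,\Q)]=\sum_pv^{2m(p)}$. By (\ref{eqn:mckay}), the numbers $m(p)$ are the numbers $3-\age(h)$, with multiplicity. This proves the proposition. \qed

\end{document}
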